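# A short elementary proof of the existence criterion for non-central Wishart distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Mayerhofer's theorem on the existence of non-central Wishart distributions, with the sharp rank bound. Necessity follows from the sign of one expected determinant, which we compute by counting injections. Existence follows from one convolution and one matrix identity. We use no stochastic calculus, zonal polynomials or continuity theorem, and Gindikin's theorem is a consequence rather than an input. The same argument settles the case of a singular scale matrix.

## 1. Introduction

Let $S_d^+$ be the cone of real positive semidefinite $d\times d$ matrices. For $p\ge0$ and $\omega,\sigma,u\in S_d^+$, put

$$
\psi_\sigma(u)=u(I+\sigma u)^{-1},\qquad
L_{p,\omega,\sigma}(u)=\det(I+\sigma u)^{-p}\,e^{-\operatorname{tr}(\psi_\sigma(u)\omega)} .
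$$

We say that $\Gamma(p,\omega;\sigma)$ *exists* if some random matrix $X\in S_d^+$ satisfies $\mathbb E\,e^{-\operatorname{tr}(uX)}=L_{p,\omega,\sigma}(u)$ for all $u\in S_d^+$. We then write $X\sim\Gamma(p,\omega;\sigma)$.

**Theorem 1.** *Consider the condition*

$$
2p\ge d-1,\qquad\text{or}\qquad 2p\in\mathbb Z\ \text{ and }\ \operatorname{rank}\omega\le 2p. \tag{$*$}
$$

*(i) If $\sigma$ is invertible and $\Gamma(p,\omega;\sigma)$ exists, then $(*)$ holds.*

*(ii) If $(*)$ holds, then $\Gamma(p,\omega;\sigma)$ exists for every $\sigma\in S_d^+$. It is not a point mass if $p>0$ and $\sigma\neq0$. For $\sigma=0$ it is $\delta_\omega$.*

This contains the main theorem of Mayerhofer [M13, Theorem 1.1]. The necessary condition there, for $p>0$, is

$$
p\in\Lambda_d=\{\tfrac12,1,\dots,\tfrac{d-2}2\}\cup[\tfrac{d-1}2,\infty)
\quad\text{and}\quad \operatorname{rank}\omega\le 2p+1,
$$

which follows at once from $(*)$. The sufficient condition there is $(*)$. Its printed form omits the hypothesis $p\in\Lambda_d$, under which it is proved in [M13, Lemma 2.2]. That hypothesis is needed: otherwise the two parts contradict each other at $d=2$, $p=\frac14$, $\omega=0$, $\sigma=I$.

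### Previous proofs

*Necessity.* The central case $\omega=0$ is Gindikin's theorem [G], for which Shanbhag [S] gave an elementary moment proof. Peddada and Richards [PR] proved $p\in\Lambda_d$ when $\operatorname{rank}\omega=1$. The proof in [M13] uses Gindikin's theorem and the theory of affine processes [CFMT]. The sharp bound in (i) has three earlier proofs.

- Letac and Massam [LM18] analyse the singular and absolutely continuous parts of the measures by means of zonal polynomials.
- Graczyk, Małecki and Mayerhofer [GMM] use affine semigroups and Itô calculus for the elementary symmetric functions of a Wishart process.
- Mayerhofer [M19] gives the shortest earlier proof known to me. It uses a formula for the moments of zonal polynomials, and the strict positivity of certain generalized binomial coefficients from the theory of Jack polynomials. It also needs existence with $t\omega$ in place of $\omega$ for large $t$, which is obtained in [GMM] by extending the Laplace transform beyond the cone.

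*Existence.* The substantial case is $2p\ge d-1$. It has been treated by zonal polynomial series [LM08] and by constructing Wishart processes [B, CFMT]. The most explicit construction is that of Ahdida and Alfonsi [AA]. They build up the scale matrix in rank-one steps, each using Gaussian variables and one non-central chi-square variable. They justify this through commuting generators, extended Cholesky decompositions and stochastic differential equations.

### What is new

The statement of Theorem 1 is known. The contribution is its proof, given in full in Sections 2–4 without using any result from the papers above.

1. Testing positivity on determinants is the idea of [S, PR, GMM, M19]. The hard part in the non-central case has been to compute their moments under a hypothetical law. Here we only need the Gaussian case, because the moment is a polynomial in $p$, and there it is a short count. A single minor gives both the integrality of $2p$ and the sharp rank bound, and the Laplace variable never leaves the cone. The Gaussian formula itself is classical [dW, Sa, SK], and interpolation in the exponent is familiar from Cayley-type identities [CSS].
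2. We take the idea of rank-one steps from [AA]. We reduce each step to the convolution (4), and their composition to the matrix identity (5). No process is needed.

As a by-product, Section 5 gives the exact criterion for every $\sigma$, singular or not. To my knowledge that result is new.

## 2. Four standard facts

We use the identity $\det(I+AB)=\det(I+BA)$. With $r=u^{1/2}$ we have $(I+r\sigma r)r=r(I+\sigma u)$, so

$$
\det(I+\sigma u)=\det(I+r\sigma r)\geq 1,\qquad \psi_\sigma(u)=r(I+r\sigma r)^{-1}r\in S_d^+ . \tag{1}
$$

**(A) Sums.** *If both factors exist, then $\Gamma(p,\omega;\sigma)*\Gamma(p',\omega';\sigma)=\Gamma(p+p',\omega+\omega';\sigma)$.*

Indeed, Laplace transforms multiply.

**(B) Linear maps.** *If $X\sim\Gamma(p,\omega;\sigma)$ and $g$ is a real $k\times d$ matrix, then $gXg^\top\sim\Gamma(p,g\omega g^\top;g\sigma g^\top)$.*

The Laplace transform of $gXg^\top$ is $L_{p,\omega,\sigma}(g^\top ug)$. Now use $\det(I+\sigma g^\top ug)=\det(I+g\sigma g^\top u)$ and $g(I+\sigma g^\top ug)^{-1}=(I+g\sigma g^\top u)^{-1}g$.

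**(C) Gaussian squares.** *Let $n\ge\operatorname{rank}\omega$ be an integer, and write $\omega=\sum_{j=1}^na_ja_j^\top$. If $Y_j\sim N(a_j,\sigma/2)$ are independent, then $\sum_{j=1}^n Y_jY_j^\top\sim\Gamma(n/2,\omega;\sigma)$.*

The case $n=0$ is trivial, so by (A) we may take $n=1$. Then $\operatorname{tr}(uY_1Y_1^\top)=|rY_1|^2$, and $rY_1\sim N(ra_1,r\sigma r/2)$ has independent coordinates in an orthonormal eigenbasis of $r\sigma r$. Apply to each coordinate the formula $\mathbb E\,e^{-Z^2}=(1+s)^{-1/2}e^{-b^2/(1+s)}$ for $Z\sim N(b,s/2)$, and use (1).

**(D) Dimension one.** *The law $\Gamma(q,\theta;1)$ exists for all $q,\theta\ge0$.*

Let $N$ be Poisson with mean $\theta$. Given $N$, let $G$ be a standard gamma variable of shape $q+N$, where shape $0$ means $G=0$. Then

$$
\mathbb E\,e^{-uG}=\mathbb E(1+u)^{-q-N}=(1+u)^{-q}e^{-\theta u/(1+u)}.
$$

## 3. Necessity

Let $e_k(w)$ be the $k$-th elementary symmetric polynomial in $w_1,\dots,w_m$, with $e_0=1$. Empty products equal $1$.

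**Lemma.** *Let $X\sim\Gamma(p,\operatorname{diag}(w_1,\dots,w_m);I_m)$. For $\lambda>0$ and $t=1/(1+\lambda)$,*

$$
\frac{\mathbb E[\det X\;e^{-\lambda\operatorname{tr}X}]}{\mathbb E[e^{-\lambda\operatorname{tr}X}]}
=\sum_{k=0}^m t^{m+k}\,e_k(w)\prod_{j=k}^{m-1}\Bigl(p-\frac j2\Bigr). \tag{2}
$$

*Proof.* Let $L$ be the Laplace transform of $X$. Let $D$ be the constant-coefficient differential operator in the entries of the symmetric matrix $u$ such that $De^{-\operatorname{tr}(ux)}=\det x\;e^{-\operatorname{tr}(ux)}$ for symmetric $x$. Near $u=\lambda I$ we may differentiate under the expectation, since any polynomial times $e^{-\lambda\operatorname{tr}(x)/2}$ is bounded on $S_m^+$. So the left side of (2) is $(DL/L)(\lambda I)$.

We have $L=e^{-p\alpha-\beta}$ with smooth functions $\alpha(u),\beta(u)$ that do not depend on $p$. Hence $(DL/L)(\lambda I)$ is a polynomial in $p$, defined whether or not the law exists. The right side of (2) is also a polynomial in $p$. It therefore suffices to treat $p=n/2$ for integers $n\ge m$.

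By (C) we may then take $X=YY^\top$, where $Y$ is an $m\times n$ matrix with independent entries $Y_{ij}\sim N(\sqrt{w_i}\,\delta_{ij},\frac12)$. The weight $e^{-\lambda\operatorname{tr}X}$ equals $\prod_{i,j}e^{-\lambda Y_{ij}^2}$, and $e^{-\lambda y^2}e^{-(y-a)^2}$ is proportional to $e^{-(y-ta)^2/t}$. So the left side of (2) equals $\mathbb E\det(ZZ^\top)$, where $Z$ has independent entries

$$
Z_{ij}\sim N\bigl(t\sqrt{w_i}\,\delta_{ij},\,t/2\bigr).
$$

For an injection $\pi:\{1,\dots,m\}\to\{1,\dots,n\}$, put $Z_\pi=\prod_iZ_{i,\pi(i)}$. By the Cauchy–Binet formula,

$$
\det(ZZ^\top)=\sum_{|J|=m}\Bigl(\sum_{\operatorname{im}\pi=J}\pm Z_\pi\Bigr)^2 .
$$

The cross terms have mean zero. Indeed, if $\pi(i)\ne\pi'(i)$, then one of $Z_{i,\pi(i)}$ and $Z_{i,\pi'(i)}$ is off the diagonal, hence centred, and it occurs exactly once in $Z_\pi Z_{\pi'}$. Thus

$$
\mathbb E\det(ZZ^\top)=\sum_\pi\mathbb E Z_\pi^2=\sum_\pi\prod_{i=1}^m\Bigl(\frac t2+t^2w_i\,\mathbf 1_{\{\pi(i)=i\}}\Bigr).
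$$

Expand the product. A given $k$-element subset of $\{1,\dots,m\}$ is fixed pointwise by exactly $\prod_{j=k}^{m-1}(n-j)$ injections. So the sum equals

$$
\sum_{k=0}^m t^{2k}e_k(w)\,(t/2)^{m-k}\prod_{j=k}^{m-1}(n-j),
$$

which is the right side of (2) at $p=n/2$. ∎

**Proof of Theorem 1(i).** Suppose $2p<d-1$, and put $m=\lfloor2p\rfloor+2\le d$. Let $w_1\ge\dots\ge w_d\ge0$ be the eigenvalues of $\sigma^{-1/2}\omega\sigma^{-1/2}$. Apply (B) with $g=O\sigma^{-1/2}$, where the rows of $O$ are orthonormal eigenvectors for $w_1,\dots,w_m$. This shows that $\Gamma(p,\operatorname{diag}(w_1,\dots,w_m);I_m)$ exists.

Since the determinant is nonnegative on $S_m^+$, the Lemma gives

$$
\sum_{k=0}^m c_kt^k\ge0\quad\text{for }0<t<1,\qquad\text{where } c_k=e_k(w)\prod_{j=k}^{m-1}\Bigl(p-\frac j2\Bigr). \tag{3}
$$

The factor $p-j/2$ is nonnegative for $j\le m-2$ and negative for $j=m-1$. So $c_0,\dots,c_{m-1}\le0$. Letting $t\downarrow0$ in (3) shows that the first nonzero coefficient, if there is one, is positive. Hence

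$$
c_0=\dots=c_{m-1}=0 .
$$

From $c_0=0$ we see that $2p$ is an integer, so $2p=m-2$. From $c_{m-1}=0$ we get $e_{m-1}(w)=0$, so $w_{m-1}=0$. That is, $\operatorname{rank}\omega\le m-2=2p$. ∎

## 4. Existence

**Proof of Theorem 1(ii).** If $2p$ is an integer and $\operatorname{rank}\omega\le2p$, existence is (C). So let $2p\ge d-1$.

*Rank-one scale.* Let $\tau=vv^\top\ne0$ and $x\in S_d^+$. Let $\theta\ge0$ be the largest number with $x-\theta\tau\in S_d^+$. By maximality, $x-\theta\tau$ has rank at most $d-1$. Put

$$
K_x=\Gamma\bigl(\tfrac{d-1}2,\;x-\theta\tau;\;\tau\bigr)*\Gamma\bigl(p-\tfrac{d-1}2,\;\theta\tau;\;\tau\bigr). \tag{4}
$$

The first factor exists by (C). The second exists by (D) and (B) with $g=v$. By (A), $K_x=\Gamma(p,x;\tau)$.

*Adding scales.* Suppose that $\mu=\Gamma(p,\omega;\sigma)$ exists, and form the mixture $\nu=\int K_x\,\mu(dx)$. This is well defined: $x\mapsto\int f\,dK_x$ is continuous for $f=e^{-\operatorname{tr}(u\,\cdot)}$, $u\in S_d^+$, and hence Borel for all bounded Borel $f$ by the functional monotone class theorem. Since $\psi_\tau(u)\in S_d^+$, the Laplace transform of $\nu$ is

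$$
\int\det(I+\tau u)^{-p}e^{-\operatorname{tr}(\psi_\tau(u)x)}\mu(dx)=\det(I+\tau u)^{-p}\,L_{p,\omega,\sigma}(\psi_\tau(u)).
$$

By the definition of $\psi_\tau$,

$$
\bigl(I+\sigma\psi_\tau(u)\bigr)(I+\tau u)=I+(\sigma+\tau)u. \tag{5}
$$

So the two determinants multiply to $\det(I+(\sigma+\tau)u)$, and inverting (5) gives $\psi_\sigma(\psi_\tau(u))=\psi_{\sigma+\tau}(u)$. Therefore $\nu=\Gamma(p,\omega;\sigma+\tau)$.

Now $\Gamma(p,\omega;0)=\delta_\omega$ exists, and every $\sigma\in S_d^+$ is a sum of at most $d$ matrices $vv^\top$. By induction, $\Gamma(p,\omega;\sigma)$ exists.

*Non-triviality.* Let $X\sim\Gamma(p,\omega;\sigma)$ with $p>0$ and $\sigma\ne0$, and choose $v$ with $v^\top\sigma v=1$. By (B) and (D), the law of $v^\top Xv$ is a mixture of gamma laws of positive shape. So $X$ is not constant. ∎

This completes the proof of Theorem 1.

## 5. A complement: singular scale matrices

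**Theorem 2.** *Let $p\ge0$ and $\omega,\sigma\in S_d^+$ with $\sigma\ne0$. Put $\rho=\operatorname{rank}(\sigma+\omega)$. Then $\Gamma(p,\omega;\sigma)$ exists if and only if*

$$
2p\ge\rho-1,\qquad\text{or}\qquad 2p\in\mathbb Z\ \text{ and }\ \operatorname{rank}\omega\le2p .
$$

The case $\omega=0$ is in [M10].

*Proof.* By (B) we may apply an invertible congruence to $\sigma$ and $\omega$. First arrange that $\sigma+\omega=\operatorname{diag}(I_\rho,0)$. Both matrices then vanish outside the first block, and one orthogonal matrix diagonalizes both. After rescaling and reordering the coordinates,

$$
\sigma=\operatorname{diag}(I_l,0_h,0),\qquad\omega=\operatorname{diag}(w_1,\dots,w_l,I_h,0),
$$

with $l\ge1$, $l+h=\rho$ and $w_1\ge\dots\ge w_l\ge0$. Sufficiency now follows from Theorem 1(ii) in dimension $\rho$, together with (B).

For necessity, let $1\le m\le l$. By (B) there exists

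$$
X\sim\Gamma\bigl(p,\operatorname{diag}(w_1,\dots,w_m,I_h);\operatorname{diag}(I_m,0_h)\bigr).
$$

Repeat the proof of the Lemma for this $X$, with $n\ge m+h$. The only change is that $Y$ and $Z$ have $h$ further rows, which are deterministic: $Y_{ij}=Z_{ij}=\delta_{ij}$ for $i>m$. Only injections fixing $m+1,\dots,m+h$ contribute, so the count becomes $\prod_{j=k}^{m-1}(n-h-j)$. Thus (2) and (3) hold with $q=p-h/2$ in place of $p$ in the products.

For $m=1$, inequality (3) reads $q+tw_1\ge0$, so $q\ge0$. Suppose that $2p<\rho-1$, that is, $2q<l-1$. Take $m=\lfloor2q\rfloor+2\le l$. The sign argument after (3) shows that $2q$ is an integer and that at most $2q$ of the $w_i$ are nonzero. Hence $2p$ is an integer and $\operatorname{rank}\omega\le2q+h=2p$. ∎

## References

[AA] A. Ahdida and A. Alfonsi, Exact and high-order discretization schemes for Wishart processes and their affine extensions, *Ann. Appl. Probab.* 23 (2013), 1025–1073.

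[B] M.-F. Bru, Wishart processes, *J. Theoret. Probab.* 4 (1991), 725–751.

[CFMT] C. Cuchiero, D. Filipović, E. Mayerhofer and J. Teichmann, Affine processes on positive semidefinite matrices, *Ann. Appl. Probab.* 21 (2011), 397–463.

[CSS] S. Caracciolo, A. D. Sokal and A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, *Adv. Appl. Math.* 50 (2013), 474–594.

[dW] D. J. de Waal, On the expected values of the elementary symmetric functions of a noncentral Wishart matrix, *Ann. Math. Statist.* 43 (1972), 344–347.

[G] S. G. Gindikin, Invariant generalized functions in homogeneous domains, *Funct. Anal. Appl.* 9 (1975), 50–52.

[GMM] P. Graczyk, J. Małecki and E. Mayerhofer, A characterization of Wishart processes and Wishart distributions, *Stochastic Process. Appl.* 128 (2018), 1386–1404; arXiv:1607.00206.

[LM08] G. Letac and H. Massam, The noncentral Wishart as an exponential family, and its moments, *J. Multivariate Anal.* 99 (2008), 1393–1417.

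[LM18] G. Letac and H. Massam, The Laplace transform $(\det s)^{-p}\exp\operatorname{tr}(s^{-1}w)$ and the existence of non-central Wishart distributions, *J. Multivariate Anal.* 163 (2018), 96–110; arXiv:1108.2849.

[M10] E. Mayerhofer, On the parameter domain of Wishart distributions and their infinite divisibility, arXiv:1009.3708.

[M13] E. Mayerhofer, On the existence of non-central Wishart distributions, *J. Multivariate Anal.* 114 (2013), 448–456; arXiv:1009.0473.

[M19] E. Mayerhofer, On Wishart and noncentral Wishart distributions on symmetric cones, *Trans. Amer. Math. Soc.* 371 (2019), 7093–7109; arXiv:1709.08045.

[PR] S. D. Peddada and D. St. P. Richards, Proof of a conjecture of M. L. Eaton on the characteristic function of the Wishart distribution, *Ann. Probab.* 19 (1991), 868–874.

[S] D. N. Shanbhag, The Davidson–Kendall problem and related results on the structure of the Wishart distribution, *Austral. J. Statist.* 30A (1988), 272–280.

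[Sa] J. G. Saw, Expectation of elementary symmetric functions of a Wishart matrix, *Ann. Statist.* 1 (1973), 580–582.

[SK] B. K. Shah and C. G. Khatri, Proof of conjectures about the expected values of the elementary symmetric functions of a noncentral Wishart matrix, *Ann. Statist.* 2 (1974), 833–836.
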